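\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}

\begin{document}
\title{A short proof of the persistence criterion\\ under a climate change in mixed environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reaction-diffusion equation
\[
u_t-\Delta u=f(x_1-ct,y,u)\qquad t>0,\ (x_1,y)\in\R\times\omega,
\]
with Neumann boundary condition, where $f$ is of Fisher-KPP type and the environment is unfavorable at infinity only in a spectral sense. Vo proved that a traveling front exists exactly when the forced speed $c$ is below a critical value, and that the front is unique. We give a short proof of this theorem. An ordinary differential inequality shows that fronts are square integrable for the weight $e^{cx_1}$. One integral inequality then gives both uniqueness and nonexistence, including at the critical speed. Existence is read off from the definition of the generalized principal eigenvalue. The proof needs no principal eigenfunction on the cylinder or on its truncations, and no comparison principle for fronts. We also recover the long time dynamics in $L^\infty$ and in $L^1$.
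\end{abstract}

\section{Introduction and main results}

\subsection{Introduction and definitions}

Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} described a species whose habitat is displaced by global warming through the equation
\[
u_t-u_{xx}=f(x-ct,u),\qquad x\in\R,
\]
in which $u$ is the density of the population and $c$ is the speed of the displacement. Potapov and Lewis \cite{PL} studied a related model for two competitors. Berestycki and Rossi treated the whole space \cite{BR1} and domains of cylindrical type \cite{BR2}. In these works the growth rate at low density is bounded above by a negative constant outside a compact set.

Vo \cite{Vo} removed this restriction for the problem
\begin{equation}\label{evol}
\left\{\begin{array}{ll}
u_t-\Delta u=f(x_1-ct,y,u)& t>0,\ x\in\Om,\\
\partial_\nu u=0& t>0,\ x\in\partial\Om.
\end{array}\right.
\end{equation}
Here $\Om=\R\times\omega$, the set $\omega\subset\R^{N-1}$ is a smooth bounded domain, $x=(x_1,y)$, $\nu$ is the outer normal and $c\ge0$. In his setting favorable regions may reach infinity, provided that the limiting cross section is unfavorable as a whole. His main theorem classifies the traveling fronts of \eqref{evol}.

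The proof in \cite{Vo}, which develops that of \cite{BR2}, has three parts. First, it imports from \cite[Proposition 1]{BR2} the convergence of the principal eigenvalues of truncated cylinders and the existence of a principal eigenfunction on $\Om$. Second, it obtains pointwise decay from barriers. Third, it proves a comparison principle by optimizing $k$ in an inequality $kU\ge V-\varepsilon\varphi$ and following the contact points as $\varepsilon\to0$. These points either stay bounded or escape to infinity, and each case is excluded by the strong maximum principle and the Hopf lemma.

The aim of this paper is a shorter proof, which dispenses with the first and third parts and reduces the second to one variable. It rests on three observations.
\begin{enumerate}
\item The hypothesis at infinity is exactly a differential inequality for $\int_\omega U^2dy$. This inequality puts every front $U$ in $L^2(e^{cx_1}dx)$.
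\item In that space a front can be tested against any positive supersolution, whatever its behavior at infinity. Testing against another front gives uniqueness. Testing against the functions that define the principal eigenvalue gives nonexistence, with no separate critical case.
\item Solutions on truncated cylinders, normalized at one point, converge either to a multiple of a front or to a positive solution of the linearized equation. The second outcome forces the principal eigenvalue to be nonnegative.
\end{enumerate}

The tools are classical. Uniqueness by adding two Picone inequalities is the argument of Brezis and Oswald \cite{BO}, and its use with cutoff functions follows the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN2}. Differential inequalities for cross-sectional norms go back to Carleman. Normalization by the Harnack inequality is the usual way to construct generalized eigenfunctions \cite{BR3}; we apply it to the nonlinear problem. The weight $e^{cx_1}$ was used for forced speeds by Bouhours and Nadin \cite{BN}.

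The closest earlier arguments are the integral comparison principles of \cite[Theorem 2.3]{BR1} and \cite[Theorem 3.1]{NV}. They are set in $\R^N$ and rely on pointwise decay and on a pointwise sign condition at infinity. The first is also invoked in \cite[Section 4.1]{Vo} for a Dirichlet problem. More recently, Rossi and Tough \cite{RT}, partly building on work of Nordmann, obtained the existence criterion and uniqueness with no condition at infinity, for uniformly elliptic operators in divergence form and in low dimension. Their setting corresponds to $c=0$. For $c>0$ some condition at infinity is necessary (Remark \ref{rem}).

We write $\Om_r=(-r,r)\times\omega$. For $L=\Delta+b\,\partial_1+q(x)$, with $b\in\R$ and $q\in L^\infty(\Om)$, the generalized Neumann principal eigenvalue is
\begin{equation}\label{def}
\lambda_N(-L,\Om)=\sup\{\lambda:\ \exists\,\phi>0,\ (L+\lambda)\phi\le0\text{ a.e. in }\Om,\ \partial_\nu\phi\ge0\text{ on }\partial\Om\}.
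\end{equation}
The functions $\phi$ are positive in $\Om$ and belong to $W^{2,N}(\Om_r)$ for every $r$. On the bounded section $\omega$, this notion is the classical first Neumann eigenvalue. For $\mu\in L^\infty(\omega)$ we denote it by
\begin{equation}\label{ray}
\lambda_\mu=\lambda_N(-\Delta_y-\mu,\omega)=\min\Big\{\int_\omega(|\nabla v|^2-\mu v^2)\,dy:\ v\in H^1(\omega),\ \int_\omega v^2dy=1\Big\}.
\end{equation}

\subsection{Hypotheses and main results}

The hypotheses are those of \cite{Vo}. The function $f:\Om\times[0,\infty)\to\R$ is continuous in $x_1$ and measurable in $y$, and $f(x,0)=0$. With respect to $s$, and uniformly in $x$, it is locally Lipschitz continuous and of class $C^1$ near $0$. We set
\[
a(x)=f_s(x,0),\qquad g(x,s)=f(x,s)/s\ \text{ for }s>0,\qquad g(x,0)=a(x).
\]
Thus $g$ is continuous in $s\ge0$ and bounded on $\Om\times[0,M]$ for every $M$. We assume:
\begin{gather}
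\text{there is $S>0$ such that $f(x,s)\le0$ for all $x\in\Om$ and $s\ge S$;}\label{H1}\\[2pt]
\begin{array}{c}
\text{$g(x,\cdot)$ is nonincreasing for a.e. $x\in\Om$,}\\
\text{and strictly decreasing for $x$ in a set $D\subset\Om$ of positive measure;}
\end{array}\label{H2}\\[2pt]
\lambda_\mu>0,\quad\text{where}\quad\mu(y)=\limsup_{|x_1|\to\infty}a(x_1,y).\label{H3}
\end{gather}

\subsubsection{The existence and uniqueness of the front}

A \emph{traveling front} is the profile $U$ of a positive bounded solution $U(x_1-ct,y)$ of \eqref{evol}. With $\A=\Delta+c\,\partial_1$, it is a weak solution of
\begin{equation}\label{front}
\left\{\begin{array}{ll}
\A U+g(x,U)U=0&\text{in }\Om,\\
\partial_\nu U=0&\text{on }\partial\Om,\\
U\text{ is positive and bounded}&\text{in }\Om.
\end{array}\right.
\end{equation}

\begin{definition}
Let $\lambda_0=\lambda_N(-\Delta-a,\Om)$. The critical speed is $c^*=2\sqrt{-\lambda_0}$ if $\lambda_0<0$, and $c^*=0$ otherwise.
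\end{definition}

Since $e^{cx_1/2}\A\phi=(\Delta-c^2/4)(e^{cx_1/2}\phi)$, definition \eqref{def} gives
\begin{equation}\label{shift}
\Lambda:=\lambda_N(-\A-a,\Om)=\lambda_0+\frac{c^2}{4},\qquad\text{so that}\qquad c<c^*\iff\Lambda<0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{Vo}}]\label{T1}
Under \eqref{H1}--\eqref{H3}, problem \eqref{front} has a solution if and only if $0\le c<c^*$. It never has more than one.
\end{theorem}

No limit as $x_1\to\pm\infty$ is prescribed in this statement. For $c>0$ our proof gives slightly more: \eqref{H3} is needed only as $x_1\to+\infty$ (Remark \ref{rem}).

\subsubsection{Long time dynamics}

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Vo}}]\label{T2}
Assume \eqref{H1}--\eqref{H3}. Let $U_*$ be the front if $c<c^*$, and let $U_*=0$ if $c\ge c^*$. If $u$ solves \eqref{evol} with a bounded initial datum $u_0\ge0$, $u_0\not\equiv0$, then
\[
u(t,x_1,y)-U_*(x_1-ct,y)\to0\qquad\text{in $L^\infty(\Om)$ as $t\to\infty$.}
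\]
If also $u_0\in L^1(\Om)$, the convergence holds in $L^1(\Om)$ as well.
\end{theorem}

We do not treat the other results of \cite{Vo}, which concern time-periodic media, concentration and symmetry breaking.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} deduces Theorem \ref{T2} from it. The Appendix shows that the upper limit in \eqref{H3} need not be uniform in $y$.

\section{The existence and uniqueness of the front}\label{S2}

\subsection{Preliminaries}

We use one standard local estimate. Let $0<r<r'$ and $1<p<\infty$. Suppose that $v\in H^1(\Om_{r'})$ is a nonnegative weak solution of $\A v+qv=0$, with $q$ bounded and $\partial_\nu v=0$ on $(-r',r')\times\partial\omega$. Then
\begin{equation}\label{har}
\|v\|_{W^{2,p}(\Om_r)}\le C\inf_{\Om_r}v,\qquad C=C(r,r',p,c,\omega,\|q\|_\infty).
\end{equation}
This is the $L^p$ estimate \cite{ADN} combined with the Harnack inequality up to a Neumann boundary (see \cite{BCN1}, or reflect across the boundary and apply \cite[Theorem 8.20]{GT}). In particular, $v$ is either positive or identically zero, and fronts belong to $W^{2,p}(\Om_r)\cap C^1(\overline\Om)$ for all $r$ and $p$.

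Hypothesis \eqref{H3} enters in the following form: there are $R>0$ and $\bar\mu\in L^\infty(\omega)$ such that
\begin{equation}\label{tail}
a(x_1,y)\le\bar\mu(y)\ \text{ a.e. in }\Om\setminus\Om_R,\qquad\delta:=\lambda_{\bar\mu}>0.
\end{equation}
If the upper limit in \eqref{H3} is uniform in $y$, as it is taken to be in the proofs of \cite{Vo}, choose $\bar\mu=\mu+\lambda_\mu/2$. If it is only pointwise, see Lemma \ref{app}.

Finally, we set $d\sigma=e^{cx_1}dx$. Since $e^{cx_1}\A v=\operatorname{div}(e^{cx_1}\nabla v)$, Green's formula for $\A$ and $d\sigma$ has the same form as for $\Delta$ and $dx$.

\subsection{Exponential decay}

\begin{proposition}\label{decay}
Let $U$ be a front and let $\kappa=\sqrt{c^2/4+2\delta}>c/2$. Then
\[
m(x_1):=\int_\omega U(x_1,y)^2dy\le Ce^{-cx_1/2-\kappa|x_1|}.
\]
In particular, $U\in L^2(\sigma)$.
\end{proposition}

\begin{proof}
Multiply the equation by $U$ and integrate over $\omega$. As $g(x,U)\le a$, it follows from \eqref{tail} and \eqref{ray} that
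\[
\tfrac12(m''+cm')=\int_\omega\big(|\nabla U|^2-g(x,U)U^2\big)dy\ge\delta m\qquad\text{for a.e. }|x_1|>R.
\]
So $z=e^{cx_1/2}m$ satisfies $z''\ge\kappa^2z$ for $|x_1|>R$. Also $z=o(e^{\kappa|x_1|})$, because $m$ is bounded. Choose $C$ with $z\le Ce^{-\kappa|x_1|}$ on $[-R,R]$. For $\varepsilon>0$, the function $z-Ce^{-\kappa|x_1|}-\varepsilon e^{\kappa|x_1|}$ is negative on $[-R,R]$ and near $\pm\infty$, and it is convex on any interval where it is positive. Hence it is nowhere positive. Let $\varepsilon\to0$.
\end{proof}

\subsection{An integral inequality}

\begin{lemma}\label{picone}
Let $U$ be a front and $q\in L^\infty(\Om)$. Let $\phi>0$ belong to $W^{2,N}(\Om_r)$ for every $r$ and satisfy $\A\phi+q\phi\le0$ in $\Om$ and $\partial_\nu\phi\ge0$ on $\partial\Om$. Then
\begin{equation}\label{key}
\int_\Om\phi^2\Big|\nabla\frac U\phi\Big|^2d\sigma\le\int_\Om\big(g(x,U)-q\big)U^2\,d\sigma.
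\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Put $\eta_n=\eta(x_1/n)$, $\zeta_n=\eta_nU$ and $\phi_n=\phi+1/n$. Testing the equation for $U$ with $\eta_n^2U$, and the inequality for $\phi$ with $\zeta_n^2/\phi_n$, we get
\begin{align*}
\int_\Om|\nabla\zeta_n|^2d\sigma&=\int_\Om g(x,U)\zeta_n^2\,d\sigma+\int_\Om|\nabla\eta_n|^2U^2d\sigma,\\
\int_\Om\nabla\phi_n\cdot\nabla\frac{\zeta_n^2}{\phi_n}\,d\sigma&\ge\int_\Om q\,\frac{\phi}{\phi_n}\,\zeta_n^2\,d\sigma.
\end{align*}
Subtract, and use Picone's identity $|\nabla\zeta|^2-\nabla\psi\cdot\nabla(\zeta^2/\psi)=\psi^2|\nabla(\zeta/\psi)|^2$:
\[
\int_\Om\phi_n^2\Big|\nabla\frac{\zeta_n}{\phi_n}\Big|^2d\sigma\le\int_\Om\Big(g(x,U)-q\frac{\phi}{\phi_n}\Big)\zeta_n^2\,d\sigma+\frac{C}{n^2}\int_\Om U^2d\sigma.
\]
Since $U\in L^2(\sigma)$, we may let $n\to\infty$, by Fatou's lemma on the left and dominated convergence on the right.
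\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By \eqref{shift}, we must show that a front exists if and only if $\Lambda<0$, and that it is unique.

\medskip
\noindent\emph{Existence.} Assume $\Lambda<0$. Consider the equation $\A u+f(x,u)=0$ in the bounded domain $\Om_n$, with $\partial_\nu u=0$ on the lateral boundary and $u=S$ on $\{\pm n\}\times\omega$. The constant $0$ is a subsolution, and $S$ is a supersolution by \eqref{H1}. Monotone iteration in $H^1(\Om_n)$ therefore gives a weak solution $u_n$ with $0\le u_n\le S$. It is not identically zero, so it is positive by \eqref{har}.

Fix $x_0\in\Om_1$, and let $\ell_n=u_n(x_0)$ and $v_n=u_n/\ell_n$. Then $v_n(x_0)=1$ and $\A v_n+g(x,u_n)v_n=0$, with $g(x,u_n)$ bounded independently of $n$. Fix $p>N$. By \eqref{har}, $(v_n)_{n\ge r+1}$ is bounded in $W^{2,p}(\Om_r)$ for each $r$. Along a subsequence, $\ell_n\to\ell\in[0,S]$ and $v_n\to v$, weakly in $W^{2,p}(\Om_r)$ and strongly in $C^1(\overline{\Om_r})$ for each $r$. The limit satisfies
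\[
\A v+g(x,\ell v)v=0\ \text{ in }\Om,\qquad\partial_\nu v=0\ \text{ on }\partial\Om,\qquad v(x_0)=1,\qquad\ell v\le S,
\]
and $v>0$ by \eqref{har}. If $\ell=0$, then $\A v+av=0$, and $\phi=v$ in \eqref{def} gives $\Lambda\ge0$. Hence $\ell>0$, and $\ell v$ is a front.

\medskip
\noindent\emph{Uniqueness.} Let $U$ and $V$ be fronts. Apply \eqref{key} with $\phi=V$ and $q=g(x,V)$, exchange $U$ and $V$, and add:
\[
\int_\Om\Big(V^2\Big|\nabla\frac UV\Big|^2+U^2\Big|\nabla\frac VU\Big|^2\Big)d\sigma\le\int_\Om\big(g(x,U)-g(x,V)\big)(U^2-V^2)\,d\sigma.
\]
The integrand on the right is nonpositive by \eqref{H2}, so both sides vanish. Therefore $U/V$ is constant, and $U=V$ a.e. in $D$. Thus $U\equiv V$.

\medskip
\noindent\emph{Nonexistence.} Suppose that a front $U$ exists. If $(\lambda,\phi)$ is any pair admissible in the definition of $\Lambda$, then \eqref{key} with $q=a+\lambda$ gives
\[
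\lambda\int_\Om U^2d\sigma\le\int_\Om\big(g(x,U)-a\big)U^2d\sigma.
\]
The right-hand side does not depend on $\lambda$. It is strictly negative, since $g(x,U)\le a$, with strict inequality in $D$. Taking the supremum over $\lambda$, we obtain $\Lambda<0$. \qed

\begin{remark}\label{rem}
Hypothesis \eqref{H3} was used only to show that $U\in L^2(\sigma)$. If $c>0$, the half cylinder $\{x_1<0\}$ has finite $\sigma$-measure, and it suffices to run the proof of Proposition \ref{decay} on $[R,\infty)$. So for $c>0$, Theorem \ref{T1} remains true with $\mu(y)=\limsup_{x_1\to+\infty}a(x_1,y)$ and no condition at $-\infty$. One-sided environments on the line are studied in \cite{BF}. The condition at $+\infty$ cannot be dropped. For $f=s(1-s)$ and $c\ge c^*=2$, the constant $1$ and all translates of the classical KPP wave solve \eqref{front}.
\end{remark}

\section{Long time dynamics}\label{S3}

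This section plays no part in the proof of Theorem \ref{T1}. We use the comparison principle for bounded solutions, the strong maximum principle and local estimates for parabolic equations \cite{Li}.

\begin{proof}[Proof of Theorem \ref{T2}]
In the moving frame, $u$ solves
\begin{equation}\label{mov}
u_t=\A u+f(x,u)\ \text{ in }\Om,\qquad\partial_\nu u=0\ \text{ on }\partial\Om,
\end{equation}
and we must show that $u(t)\to U_*$.

\medskip
\noindent\emph{Step 1. Locally uniform convergence in $\overline\Om$.} The solution of \eqref{mov} starting from a large constant lies above $u$ and $U_*$, and is nonincreasing in $t$. It converges locally uniformly to a stationary solution above $U_*$, which is $U_*$ by Theorem \ref{T1}. This settles the case $c\ge c^*$. If $c<c^*$, write $U=U_*$. It remains to show that the solution $\underline u$ starting from $\min(u_0,U)$, which lies below $u$ and $U$, converges to $U$.

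For any solution $v$ of \eqref{mov} with $0\le v\le U$, set $I_v(t)=\int_\Om vU\,d\sigma$. (This integral appears in \cite{GGHR} for a linear problem.) Lemma \ref{picone} with $\phi=1$ and $q=0$ shows that $\nabla U\in L^2(\sigma)$. With the cutoff $\eta_n$ of that lemma, Green's formula gives
\[
\frac{d}{dt}\int_\Om\eta_nvU\,d\sigma=\int_\Om\eta_n\big(g(x,v)-g(x,U)\big)vU\,d\sigma+\int_\Om v\,(2\eta_n'\partial_1U+U\A\eta_n)\,d\sigma.
\]
The last integral is $O(1/n)$, uniformly in $t$. Hence, for $t_1<t_2$,
\begin{equation}\label{lyap}
I_v(t_2)-I_v(t_1)=\int_{t_1}^{t_2}\!\!\int_\Om\big(g(x,v)-g(x,U)\big)vU\,d\sigma\,dt\ge0.
\end{equation}
So $I_{\underline u}(t)$ increases to a finite limit $I_\infty>0$.

Every sequence $t_k\to\infty$ has a subsequence along which $\underline u(t_k+\cdot,\cdot)$ converges locally uniformly to a solution $v$ of \eqref{mov} defined for all $t\in\R$. We have $0\le v\le U$, and $I_v\equiv I_\infty$ by dominated convergence. The strong maximum principle gives $v>0$. Then \eqref{lyap} and \eqref{H2} give $v=U$ a.e. in $\R\times D$. By the strong maximum principle for $U-v$, we conclude that $v\equiv U$.

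\medskip
\noindent\emph{Step 2. Convergence in $L^\infty$ and $L^1$.} For $0\le r<s$, hypothesis \eqref{H2} yields
\[
f(x,s)-f(x,r)\le g(x,s)(s-r)\le a(x)(s-r).
\]
So $w=u-U_*$ solves $w_t=\A w+bw$ with a bounded coefficient $b(t,x)\le a(x)$. Let $\tilde b=\min(b,\bar\mu)$. By \eqref{tail}, $0\le b-\tilde b\le K\mathbf 1_{\Om_R}$ for some constant $K$. Let $W\ge0$ solve the Neumann problem
\[
W_t=\A W+\bar\mu W+K\mathbf 1_{\Om_R}|w|,\qquad W(0)=|w(0)|.
\]
Then $(\partial_t-\A-\tilde b)(W\pm w)\ge0$, and therefore $|w|\le W$.

The semigroup generated by $\A+\bar\mu(y)$ is the product of those generated by $\partial_{11}+c\partial_1$ on $\R$ and by $\Delta_y+\bar\mu$ on $\omega$. The first is a contraction on $L^1$ and on $L^\infty$. The second has norm at most $Ce^{-\delta t}$ on $L^\infty(\omega)$, by comparison with the first Neumann eigenfunction, which is positive on $\overline\omega$. By symmetry it has the same bound on $L^1(\omega)$. Duhamel's formula for $W$ now gives, for $p=1$ and $p=\infty$,
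\[
\|w(t)\|_{L^p(\Om)}\le Ce^{-\delta t}\|w(0)\|_{L^p(\Om)}+C\int_0^te^{-\delta(t-s)}\|w(s)\|_{L^p(\Om_R)}\,ds.
\]
By Step 1, the right-hand side tends to $0$ whenever $w(0)\in L^p(\Om)$. This always holds for $p=\infty$. It holds for $p=1$ if $u_0\in L^1(\Om)$, since $U_*\in L^1(\Om)$ by Proposition \ref{decay} and the Cauchy--Schwarz inequality on $\omega$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{app}
Condition \eqref{H3}, with the upper limit taken pointwise in $y$, implies \eqref{tail}.
\end{lemma}

\begin{proof}
Let $\mu_R(y)=\operatorname*{ess\,sup}_{|x_1|\ge R}a(x_1,y)$. By dominated convergence, $(\mu_R-\mu)^+\to0$ in $L^N(\omega)$ as $R\to\infty$. Let $v_R$ be a minimizer in \eqref{ray} for $\mu_R$. Since $|\mu_R|\le\|a\|_\infty$, these functions are bounded in $H^1(\omega)$, hence in $L^{2N/(N-1)}(\omega)$. By \eqref{ray} and H\"older's inequality,
\[
\lambda_\mu\le\lambda_{\mu_R}+\int_\omega(\mu_R-\mu)v_R^2\,dy\le\lambda_{\mu_R}+C\|(\mu_R-\mu)^+\|_{L^N(\omega)}.
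\]
Thus $\lambda_{\mu_R}>0$ for large $R$, and we take $\bar\mu=\mu_R$.
\end{proof}

\end{document}
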